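# On the cells and $J$-rings of Coxeter systems without $(2,3,n)$ subsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(W,S)$ be a Coxeter system with no standard parabolic subgroup of type $(2,3,n)$, $3\le n<\infty$; for example, any even Coxeter system. We show that Lusztig's $\mathbf a$-function, evaluated at $w$, is the largest length of a factor of $w$ that is the longest element of a finite standard parabolic subgroup. For these groups, with equal parameters, this proves Lusztig's conjecture that every two-sided cell meets a finite parabolic subgroup, as well as a stronger hypothesis of Belolipetsky and Gunnells. As applications, we describe all distinguished involutions and all cells in terms of reduced words. We also prove a factorization theorem and a Morita reduction for the whole asymptotic Hecke algebra $J$.

## 1 Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. The Kazhdan–Lusztig basis of its Hecke algebra partitions $W$ into left, right and two-sided cells. It also gives rise to Lusztig's function $\mathbf a:W\to\mathbb N$, to the set $\mathcal D$ of distinguished involutions, and to the asymptotic Hecke algebra $J=\bigoplus_{w\in W}\mathbb Z t_w$ (see [L2]). For Weyl groups and affine Weyl groups these objects can be studied through geometry. For most other groups, even the set of values of $\mathbf a$ is hard to determine.

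One cell is accessible in every group. The elements of $\mathbf a$-value 1 are the non-identity elements with a unique reduced word. Xu [Xu] used this description to compute the corresponding summand of $J$ without the Kazhdan–Lusztig basis, by factoring its basis elements along dihedral segments. To treat the other cells in this spirit, one first has to recognize them from reduced words.

The guiding conjecture is due to Lusztig [L2, 13.12]: every two-sided cell should meet a finite standard parabolic subgroup. He proved this for affine Weyl groups in [L1]. Belolipetsky and Gunnells [BG, Hypothesis 2.3] considered the stronger statement that $\mathbf a(w)$ is the maximum of $\mathbf a(u)$ over the factors $u$ of $w$ that lie in finite standard parabolic subgroups. Here $u$ is a *factor* of $w$ if $w=xuy$ and $l(w)=l(x)+l(u)+l(y)$.

The stronger statement is known for right-angled groups ([B], [X]), for groups with complete Coxeter diagram ([Xi], [X]) and in rank 3 ([GX]). It fails in type $\tilde A_{10}$ by an example of Shi, and [BG] asks for its range of validity. Xie [X] conjectured that his methods extend to all groups whose finite parabolic subgroups have irreducible components of rank at most 2.

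In this paper we work under the following condition.

> **(∗)** There are no $p,q,r\in S$ with $m_{pr}=2$, $m_{pq}=3$ and $3\le m_{qr}<\infty$.

Condition (∗) holds for all even Coxeter systems and, more generally, whenever no edge of the diagram has weight 3. For the latter class Li and Shi [LS] proved Lusztig's conjectural bound on $\mathbf a$. The condition also holds for complete diagrams. It places no bound on the rank of $W$ or of its finite parabolic subgroups.

Call $I\subseteq S$ *spherical* if $W_I$ is finite, and let $w_I$ then be the longest element of $W_I$. Our main result is the following.

**Theorem 1.1.** *Assume (∗). For every $w\in W$,*
$$\mathbf a(w)=\max\{\,l(w_I): I \text{ is spherical and } w_I \text{ is a factor of } w\,\}.$$
*If $w_I$ attains the maximum, then $w\sim_{LR}w_I$. In particular, every two-sided cell contains the longest element of a finite standard parabolic subgroup.*

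Let $\mathcal L(w)$ and $\mathcal R(w)$ be the left and right descent sets of $w$. Call $w$ *left-minimal* if $\mathbf a(sw)<\mathbf a(w)$ for all $s\in\mathcal L(w)$. By Theorem 1.1 this property can be read from reduced words, so the next result is a combinatorial description of $\mathcal D$ and of all cells.

**Theorem 1.2.** *Assume (∗).*

1. *Let $w$ be left-minimal, and write $w=w_Iy$ with $I=\mathcal L(w)$. Then the product $y^{-1}w_Iy$ is reduced, and it is the distinguished involution in the left cell of $w$. Every distinguished involution arises in this way.*
2. *Two elements lie in the same left cell if and only if they are joined by a sequence of left multiplications by simple reflections, none of which changes $\mathbf a$. The same holds for two-sided cells if multiplications on both sides are allowed.*

Our second set of results concerns $J$. Call $z\in W$ a *core element* if $\mathbf a(z)=l(w_{\mathcal L(z)})=l(w_{\mathcal R(z)})$. Every element of $\mathbf a$-value 1 is a core element. The next two theorems reduce the whole of $J$ to the span of the core elements. They are analogues, for arbitrary cells, of the factorization and matrix ring theorems of [Xu].

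**Theorem 1.3 (Factorization).** *Assume (∗). Every $z\in W$ is a reduced product $z=xz_0y$ with the following properties: $z_0$ is a core element; for $I=\mathcal L(z_0)$ and $I'=\mathcal R(z_0)$, the elements $w_Ix^{-1}$ and $w_{I'}y$ are left-minimal; and*
$$t_z=t_{xw_I}\,t_{z_0}\,t_{w_{I'}y}.$$

**Theorem 1.4.** *Assume (∗), and put $J_{I,I'}=t_{w_I}Jt_{w_{I'}}$. There are spherical sets $I(d)$, for $d\in\mathcal D$, such that $J$ is isomorphic to the ring of finitely supported $\mathcal D\times\mathcal D$ matrices with $(d,d')$-entry in $J_{I(d),I(d')}$. The isomorphism takes basis elements to basis elements. In particular:*

1. *for every left cell $\Gamma$, the based ring $J_{\Gamma\cap\Gamma^{-1}}$ is isomorphic to one of the finitely many rings $J_{I,I}$;*
2. *$J$ is Morita equivalent to the unital ring spanned by the $t_z$ with $z$ a core element.*

To prove Theorem 1.1, we take a left-minimal element $w$ and compute the leading term of $c_{w^{-1}}c_w$ by expanding the Kazhdan–Lusztig element of a dihedral group in the middle of the product. Term-by-term estimates of this kind come from Xie's work [X]. Left-minimal elements are close to his sets $B_d$ and to the rigid elements of [BG].

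The new ingredients are two degree estimates that hold in every Coxeter group. They dispose of the short terms of the expansion without any combinatorics, and they let us remove one dihedral component at a time. This is what allows finite parabolic subgroups of arbitrary rank. The long terms are controlled by the small roots of Brink and Howlett [BH].

**Remark 1.5.** We do not prove Lusztig's conjecture for all Coxeter groups, and we treat only equal parameters. The groups in Xie's class that we leave out are exactly those with a subsystem of type $(2,3,n)$, $6\le n<\infty$. Some hypothesis is needed in Theorem 1.1: in type $D_4$ there are elements of $\mathbf a$-value 7 (see [BG]), but no $w_I$ has length 7.

Section 2 collects the facts we need on cells and on $J$. Section 3 contains the two degree estimates, and Section 4 the combinatorics of reduced products. We prove Theorems 1.1 and 1.2 in Section 5, and Theorems 1.3 and 1.4 in Section 6.

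## 2 Cells and the $J$-ring

### 2.1 Coxeter systems

We write $x\cdot y$ for $xy$ when $l(xy)=l(x)+l(y)$. In that case the product is *reduced*, $x$ is a *prefix* of $xy$, and $y$ is a *suffix*. Two generators $p,q$ are *adjacent* if $m_{pq}\ge3$.

For $K\subseteq S$, let ${}^KW$ and $W^K$ be the sets of elements with no left, respectively right, descent in $K$. Every $w$ is uniquely $g\cdot y$ with $g\in W_K$ and $y\in{}^KW$. We call $g$ the *$W_K$-component* of $w$. If $I\subseteq\mathcal L(w)$, then $I$ is spherical and $w_I$ is a prefix of $w$. See [BB] for these facts.

### 2.2 Hecke algebras

We follow [L2]. The Hecke algebra $H$ has the basis $\{T_w\}$ over $\mathbb Z[v,v^{-1}]$, with $T_s^2=1+\xi T_s$ and $\xi=v-v^{-1}$. Its Kazhdan–Lusztig basis is $\{c_w\}$, with $c_s=T_s+v^{-1}$. The linear anti-involution $\flat:T_w\mapsto T_{w^{-1}}$ sends $c_w$ to $c_{w^{-1}}$. For spherical $I$,
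$$c_{w_I}=\sum_{u\in W_I}v^{l(u)-l(w_I)}T_u,\qquad c_{w_I}^2=f_I\,c_{w_I},\tag{2.1}$$
where $f_I$ is a Laurent polynomial with leading term $v^{l(w_I)}$.

For $h\in H$, let $[h]_z$ be the coefficient of $c_z$ in $h$, and let $\deg h=\max_z\deg[h]_z$. The standard basis gives the same value of $\deg h$. We write $h\equiv h'$ if $\deg(h-h')<0$. Then $c_w\equiv T_w$, and
$$c_gT_y\equiv c_{gy}\qquad(g\in W_K,\ y\in{}^KW).$$

Put $h_{x,y,z}=[c_xc_y]_z$. These Laurent polynomials have nonnegative coefficients [EW]. By definition $\mathbf a(z)=\max_{x,y}\deg h_{x,y,z}$. The ring $J$ is defined by $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$, where $\gamma_{x,y,z^{-1}}$ is the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$.

### 2.3 Properties of cells

The function $\mathbf a$ is bounded by a theorem of Chen and Hu [CH]. Together with positivity, this implies Lusztig's properties P1–P15 ([L2, Chapter 15]). We use the following standard facts.

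**Proposition 2.1** ([L2, 6.6, 8.6, 9.11 and Chapters 13–15, 18]).

1. *If $h_{x,y,z}\ne0$ or $z=x\cdot y$, then $z\le_Ly$ and $z\le_Rx$. If $z\le_Ly$, then $\mathbf a(z)\ge\mathbf a(y)$, with equality only if $z\sim_Ly$. The same holds for $\le_R$. Also $\mathbf a(z)=\mathbf a(z^{-1})$, and $\mathcal R$ is constant on left cells.*
2. *If $t_z$ occurs in $t_xt_y$, then $x\sim_Ly^{-1}$, $z\sim_Ly$ and $z\sim_Rx$. In particular $\mathbf a(x)=\mathbf a(y)=\mathbf a(z)$.*
3. *Each left cell contains a unique $d\in\mathcal D$. If $y\sim_Ld$, then $t_yt_d=t_y$, and $t_d$ has coefficient $\delta_{x,y^{-1}}$ in $t_xt_y$. The map $t_w\mapsto t_{w^{-1}}$ is an anti-involution of $J$.*
4. *The $\mathbf a$-function of $W_K$ is the restriction of that of $W$. For spherical $I$ we have $w_I\in\mathcal D$ and $\mathbf a(w_I)=l(w_I)$.*
5. *If $g\sim_Lg'$ in $W_K$ and $y\in{}^KW$, then $gy\sim_Lg'y$.*
6. *If $s\in\mathcal L(w)$ and $\mathcal L(sw)\not\subseteq\mathcal L(w)$, then $sw\le_Lw$.*

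If $g$ and $g'$ have disjoint, mutually commuting supports, then $c_{gg'}=c_gc_{g'}$ and $\mathbf a(gg')=\mathbf a(g)+\mathbf a(g')$.

By part (1), the $\mathbf a$-value of a factor of $w$ is at most $\mathbf a(w)$. Deleting letters from the left shows that every $z$ has a left-minimal suffix $w$ with $\mathbf a(w)=\mathbf a(z)$, and then $w\sim_Lz$. Every proper suffix of a left-minimal element $w$ has $\mathbf a$-value less than $\mathbf a(w)$.

## 3 Two degree estimates

In this section $(W,S)$ is arbitrary. The first estimate says that a product of two elements of too small $\mathbf a$-value loses two degrees.

**Lemma 3.1.** *Let $h\equiv c_x$ and $h'\equiv c_y$. Let $z\in W$ and $k=\mathbf a(z)$.*

1. *We have $\deg[hh']_z\le k$, and the coefficient of $v^k$ in $[hh']_z$ is $\gamma_{x,y,z^{-1}}$.*
2. *If $\mathbf a(x)<k$ and $\mathbf a(y)<k$, then $\deg[hh']_z\le k-2$.*

*Proof.* Part (1) follows from bilinearity and the definition of $\mathbf a$.

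For (2), Proposition 2.1(2) gives
$$\deg h_{x,y',z'}\le k-1,\qquad \deg h_{x',y,z'}\le k-1\qquad\text{whenever }\mathbf a(z')=k.\tag{3.1}$$
By bilinearity it therefore suffices to show that $\deg h_{x,y,z}\le k-2$. Let $d\in\mathcal D$ satisfy $d\sim_Lz$. Computing $[c_xc_yc_d]_z$ in two ways gives
$$\sum_{z'}h_{x,y,z'}\,h_{z',d,z}=\sum_{z'}h_{y,d,z'}\,h_{x,z',z}.$$
A nonzero term on the right has $z\le_Lz'\le_Ld$, so $\mathbf a(z')=k$. By (3.1), the right side has degree at most $2k-2$. On the left there is no cancellation, by positivity. The term $z'=z$ has degree $\deg h_{x,y,z}+k$, because $t_zt_d=t_z$. The claim follows. ∎

The second estimate concerns a parabolic subgroup that may be infinite.

**Lemma 3.2.** *Let $K\subseteq S$, $y\in{}^KW$ and $z\in W$. For all $g\in W_K$,*
$$\deg\,[T_y^\flat c_gT_y]_z\le\mathbf a(z)-\mathbf a(g).$$

*Proof.* Put $\phi(g)=\deg[T_y^\flat c_gT_y]_z+\mathbf a(g)$. Multiplication by $T_s$ raises degrees by at most one, so $\phi\le2l(y)+\max\mathbf a$. We may assume that $\phi$ is not identically $-\infty$, and choose $g$ where it is largest.

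Let $e$ be the distinguished involution in the left cell of $g$ in $W_K$. Since $t_gt_e=t_g$, we have $\deg h_{g,e,g}=\mathbf a(g)$, and $\deg h_{g,e,g'}<\mathbf a(g')$ for $g'\ne g$. In the sum
$$[T_y^\flat c_gc_eT_y]_z=\sum_{g'\in W_K}h_{g,e,g'}\,[T_y^\flat c_{g'}T_y]_z,$$
the term $g'=g$ thus has degree $\phi(g)$, and all other terms have smaller degree.

On the other hand, $T_y^\flat c_g\equiv c_{y^{-1}g}$ and $c_eT_y\equiv c_{ey}$. By Lemma 3.1(1), the left side has degree at most $\mathbf a(z)$. Hence $\phi(g)\le\mathbf a(z)$. ∎

## 4 Reduced products

From now on we assume (∗). The condition passes to standard parabolic subgroups. We use it in the following form:
$$\text{if } m_{pr}=2,\ q\text{ is adjacent to both } p \text{ and } r,\text{ and } m_{pq}<\infty,\text{ then } m_{qr}\ge4.\tag{4.1}$$

### 4.1 Inversion sets

Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system of the geometric representation. We normalize the form by $(\alpha_p,\alpha_p)=2$ and $(\alpha_p,\alpha_q)=-\kappa_{pq}$, where $\kappa_{pq}=2\cos(\pi/m_{pq})$. Thus $\kappa_{pq}$ is $0$, $1$ or at least $\sqrt2$ according as $m_{pq}$ is $2$, $3$ or at least $4$. Let $\Phi_K$ be the set of roots with support in $K$.

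Put $N(w)=\{\beta\in\Phi^+:w^{-1}\beta\in\Phi^-\}$. We use the following standard properties.

- $\alpha_q\in N(w)$ if and only if $q\in\mathcal L(w)$.
- $xy$ is reduced if and only if $N(x^{-1})\cap N(y)=\emptyset$, and then $N(xy)=N(x)\sqcup xN(y)$.
- $N(w)\cap\Phi_K$ is the inversion set of the $W_K$-component of $w$.
- A root that is a nonnegative combination of elements of $N(w)$ lies in $N(w)$. The same holds for $\Phi^+\setminus N(w)$.

**Lemma 4.1.** *Let $\beta_0,\beta_1,\beta_2\in N(w)$.*

1. *We have $(\beta_0,\beta_1)>-2$.*
2. *It is impossible that $(\beta_0,\beta_1)\le-\sqrt2$, $(\beta_0,\beta_2)\le-\sqrt2$ and $(\beta_1,\beta_2)\le0$ all hold.*

*Proof.* If $(\beta_0,\beta_1)\le-2$, then infinitely many roots are nonnegative combinations of $\beta_0$ and $\beta_1$. Since $N(w)$ is finite, this proves (1).

For (2), suppose that the inequalities hold, and put $\kappa_i=-(\beta_0,\beta_i)$. Reflect $\beta_0$ in $\beta_1$ and then in $\beta_2$. This gives a root $\beta=\beta_0+\kappa_1\beta_1+\kappa_2'\beta_2$ with $\kappa_2'\ge\kappa_2$, so $\beta\in N(w)$. But $(\beta,\beta_0)=2-\kappa_1^2-\kappa_2\kappa_2'\le-2$, contradicting (1). ∎

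### 4.2 Small roots

The set of *small roots* is the smallest set that contains the simple roots and contains $q\beta$ whenever it contains $\beta$ and $|(\beta,\alpha_q)|<2$. Small roots are positive. They were introduced in [BH] and classified in general by Brink [Br]. We give short proofs of the two facts we need.

**Lemma 4.2.** *Let $u=q_1\cdots q_n$ be a reduced word. Suppose that the products $xu$ and $uy$ are reduced but $xuy$ is not. Then there are small roots $\beta_0,\dots,\beta_n$ with $\beta_0\in N(x^{-1})$ and $\beta_n\in N(y)$, such that $\beta_i=q_i\beta_{i-1}$ and $|(\beta_{i-1},\alpha_{q_i})|<2$ for all $i$.*

*Proof.* Concatenate reduced words for $x$, $u$ and $y$, and choose a shortest non-reduced contiguous subword $p\,r_1\cdots r_N\,p'$. The letter $p$ belongs to $x$, and $p'$ belongs to $y$. By minimality, $\alpha_p=r_1\cdots r_N\alpha_{p'}$. Put $\theta_j=r_j\cdots r_1\alpha_p$.

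Both $\theta_{j-1}$ and $\alpha_{r_j}$ lie in $N(r_j\cdots r_Np')$. Both $\theta_j$ and $\alpha_{r_j}$ lie in $N(r_j\cdots r_1p)$. Lemma 4.1(1), applied to these two pairs, gives $|(\theta_{j-1},\alpha_{r_j})|<2$. Hence all $\theta_j$ are small. The part of this sequence that runs along $u$ has the required properties. ∎

A *star with centre $p$* is a root
$$\beta=\alpha_p+\sum_{q\in A}\kappa_{pq}\alpha_q,$$
where $A$ is a nonempty set of pairwise commuting generators with $4\le m_{pq}<\infty$. We call the elements of $A$ the *leaves*. Since $(\beta,\alpha_p)=2-\sum_{q\in A}\kappa_{pq}^2$, we have
$$(\beta,\alpha_p)\le0,\qquad\text{and}\qquad(\beta,\alpha_p)\le-2\ \text{ if }|A|\ge2.\tag{4.2}$$

**Lemma 4.3.**

1. *Every small root is simple, or a root of a finite dihedral standard parabolic subgroup, or a star.*
2. *Let $\beta$ be a small non-simple root. Let $q$ lie outside its support, with $-2<(\beta,\alpha_q)<0$. Then $\beta$ is a star, $q$ is adjacent to its centre $p$ and to no leaf, and $4\le m_{pq}<\infty$.*

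*Proof.* Let $\Sigma$ be the set of positive roots listed in (1). Every nonzero coefficient of a root in $\Sigma$ is $1$ or at least $\sqrt2$.

We first prove (2) for $\beta\in\Sigma$. Since $(\beta,\alpha_q)>-2$, the generator $q$ has exactly one neighbour $p$ in the support of $\beta$, and $m_{pq}<\infty$. As $\beta$ is not simple, $p$ has a neighbour $p'$ in the support, and $m_{pp'}<\infty$. By (4.1), both $m_{pq}$ and $m_{pp'}$ are at least 4. The inequality $(\beta,\alpha_q)>-2$ now forces the coefficient of $\alpha_p$ to be 1.

A non-simple dihedral root with coefficient 1 at $p$ equals $\alpha_p+\kappa_{pp'}\alpha_{p'}$. In a star, only the centre has coefficient 1. So in both cases $\beta$ is a star with centre $p$.

It remains to show that $q\beta\in\Sigma$ whenever $\beta\in\Sigma$ and $0<|(\beta,\alpha_q)|<2$. This is clear if $\beta$ is simple, or if $\beta$ is dihedral and $q$ lies in its support. If $\beta$ is not simple and $q$ lies outside its support, then $q\beta$ is a star by the above. Finally, let $\beta$ be a star with at least two leaves, and let $q$ lie in its support. By (4.2), $q$ is a leaf, and $q\beta$ is the star with this leaf removed. ∎

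### 4.3 The commuting case

**Proposition 4.4.** *Let $I$ be a set of pairwise commuting generators, and let $y\in{}^IW$. Suppose that every $r\in\mathcal L(y)$ is adjacent to at least two elements of $I$. Then $y^{-1}w_Iy$ is a reduced product.*

*Proof.* Let $V^+$ be the cone spanned by the simple roots, and put $\pi=\frac12(1+w_I)$. Then $\pi\alpha_s=0$ for $s\in I$, and
$$\pi\alpha_r=\alpha_r+\tfrac12\sum_{s\in I}\kappa_{rs}\alpha_s\qquad(r\notin I).$$
We claim that $y^{-1}\pi\alpha_r\in V^+$ for all $r\notin I$. This is clear if $r\notin\mathcal L(y)$.

Let $r\in\mathcal L(y)$. By (4.1), either some $m_{rs}$ with $s\in I$ is infinite, or two of them are at least 4. In both cases $\sum_{s\in I}\kappa_{rs}^2\ge4$. It follows that $\nu=\pi\alpha_r$ satisfies $(\nu,\alpha_q)\le0$ for all $q\in S$. If $g=g'\cdot q$, then $g\nu=g'\nu-(\nu,\alpha_q)\,g'\alpha_q$ and $g'\alpha_q\in\Phi^+$. By induction on length, $g\nu\in V^+$ for every $g\in W$. This proves the claim.

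If the product were not reduced, some root $\beta$ would satisfy $\beta\in N(y)$ and $w_I\beta\in N(y)$. Then $y^{-1}\pi\beta$ would be half the sum of two negative roots. By the claim it lies in $V^+$, a contradiction. ∎

### 4.4 The dihedral case

Fix $s,t\in S$ with $3\le m=m_{st}<\infty$. Let $Z$ be the set of generators that commute with both $s$ and $t$, and put $K=\{s,t\}\cup Z$.

Call a small root $\rho\notin\Phi_K$ *$tst$-small* if the three numbers $(\rho,\alpha_t)$, $(\rho,\alpha_s)$ and $(s\rho,\alpha_t)$ have absolute value less than 2.

**Lemma 4.5.** *Let $\rho$ be $tst$-small. Then $m\ge4$, $(\rho,\alpha_s)=0$ and $(\rho,\alpha_t)\le-\sqrt2$. Moreover, one of the following holds for some $r\notin K$:*

- *(i) $m_{rs}=2$, $4\le m_{rt}<\infty$, and $\rho$ is $\alpha_r$ or a star with centre $r$ and leaves in $Z$;*
- *(ii) $m_{rs}=4$, $m_{rt}=2$, and $\rho=r\alpha_s=\alpha_s+\sqrt2\,\alpha_r$.*

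*Proof.* The root $s\rho$ is also $tst$-small, so we may assume that $(\rho,\alpha_s)\le0$.

The support of a $tst$-small root contains a generator outside $K$. If it also contained both $s$ and $t$, the root would be a star with at least two leaves and centre $s$ or $t$. This contradicts (4.2).

Suppose that $(\rho,\alpha_s)<0$. Then the support of $s\rho$ contains $s$, so it does not contain $t$. By Lemma 4.3(2) with $q=t$, the root $s\rho$ is a star with centre $s$. But $(s\rho,\alpha_s)>0$, contradicting (4.2). Hence $(\rho,\alpha_s)=0$.

Suppose that $s$ is in the support of $\rho$. Then $t$ is not. By Lemma 4.3(2), $\rho$ is a star with centre $s$, its leaves commute with $t$, and $m\ge4$. The equation $(\rho,\alpha_s)=0$ forces a single leaf $r$, with $m_{rs}=4$. This is case (ii).

Otherwise the support of $\rho$ commutes with $s$, and in particular does not contain $t$. It contains some $r\notin K$, which must be adjacent to $t$. By Lemma 4.3(2), $\rho$ is $\alpha_r$ or a star with centre $r$ and leaves in $Z$. We have $m_{rt}<\infty$, so (4.1) gives $m\ge4$ and $m_{rt}\ge4$. This is case (i).

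In both cases $(\rho,\alpha_t)\le-\sqrt2$. ∎

**Lemma 4.6.** *Let $x\in W^K$. Then $N(tx^{-1})$ contains at most one $tst$-small root. If this root is of type (i), it is $\alpha_r$.*

*Proof.* The set $N=N(tx^{-1})$ contains $\alpha_t$, and it contains no $\alpha_q$ with $q\in Z$. So if $\rho\in N$ is of type (i), then $\alpha_r\in N$. If also $\rho\ne\alpha_r$, then $t\rho=\rho+\kappa_{rt}\alpha_t$ lies in $N$ and is a star with centre $r$ and at least two leaves. This contradicts (4.2) and Lemma 4.1(1).

Thus every $tst$-small root in $N$ is a simple root $\alpha_r$ commuting with $s$, or is of type (ii). Two distinct such roots have nonpositive inner product. Together with $\beta_0=\alpha_t$, they would contradict Lemma 4.1(2). ∎

**Proposition 4.7.** *Let $x\in W^K$ and $y\in{}^{\{s,t\}}W$. Let $u\in W_{\{s,t\}}$ with $l(u)\ge3$.*

1. *If $l(u)\ge4$ or $m=3$, then $xuy$ is a reduced product.*
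2. *If $l(u)=3$, then $\deg T_xT_uT_y\le1$.*
3. *Suppose that $u=tst$, that $y=gx^{-1}$ with $g\in W_Z$, and that $xuy$ is not reduced. Then $\mathbf a(ty)\ge\mathbf a(g)+4$.*

*Proof.* We may assume that $u=tst\cdots$ and that $xuy$ is not reduced. Take $\beta_0,\beta_1,\dots$ as in Lemma 4.2. Since $x\in W^K$, we have $\beta_0\notin\Phi_K$. Hence $\rho=\beta_1$ is $tst$-small. By Lemma 4.5, $m\ge4$, $\beta_2=\rho$ and $(\rho,\alpha_t)\ne0$.

If $l(u)\ge4$, then $\beta_2$ is $sts$-small. Lemma 4.5, with $s$ and $t$ exchanged, then gives $(\rho,\alpha_t)=0$. This contradiction proves (1).

From now on $u=tst$. Put $X=xt$ and $Y=ty$, so that $T_xT_uT_y=T_XT_sT_Y$. We have shown:
$$\text{if } xuy \text{ is not reduced, then } N(X^{-1})\cap N(Y)\text{ contains a } tst\text{-small root }\rho.\tag{4.3}$$
Both $N(X^{-1})$ and $N(Y)$ contain $\alpha_t$, and neither contains $\alpha_s$. We prove (2) by induction on $l(x)$, for all pairs $\{s,t\}$ at once.

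*Type (i).* Here $\rho=\alpha_r$ by Lemma 4.6. Write $X=X'\cdot r$ and $Y=r\cdot Y'$. Since $r$ commutes with $s$,
$$T_XT_sT_Y=T_{X'}T_sT_{Y'}+\xi\,T_XT_sT_{Y'}.\tag{4.4}$$

As $r,t\in\mathcal L(Y)$ and $m_{rt}\ge4$, the element $Y'$ has the prefix $trt$. So $r\alpha_t\in N(tY')$. Since
$$(r\alpha_t,s\alpha_t)=2-\kappa_{rt}^2-\kappa_{st}^2\le-2,$$
Lemma 4.1(1) gives $s\alpha_t\notin N(tY')$. Therefore $Y'=t\cdot b\cdot y'$ with $b\in\{1,s\}$ and $y'\in{}^{\{s,t\}}W$. In the same way, $X'=x'\cdot b'\cdot t$ with $b'\in\{1,s\}$ and $x'\in W^{\{s,t\}}$.

We check that $x'\in W^K$. If $q\in Z$ were a right descent of $x'$, it would be one of $X'$, and so $r\alpha_q\in N(X^{-1})$. If $q$ commutes with $r$, this contradicts $x\in W^K$. Otherwise $m_{qr}\ge4$ by (4.1), and $(r\alpha_q,\alpha_t)=-\kappa_{qr}\kappa_{rt}\le-2$. This contradicts Lemma 4.1(1).

The first term of (4.4) is $T_{x'}\,(T_{b'}T_{tst}T_b)\,T_{y'}$. The middle factor is some $T_{u'}$ with $l(u')\ge3$, unless $m=4$ and $b=b'=s$. In that case it is $\xi T_{stst}+T_{tst}$. By (1) and induction, the first term has degree at most 1.

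The second term of (4.4) is $\xi\,T_xT_{tstb}T_{y'}$. If $b=s$, the product $x\,(tstb)\,y'$ is reduced by (1). If $b=1$ and the product were not reduced, then (4.3) and Lemma 4.6 would give $\alpha_r\in N(Y')$, which is false. So the second term has degree 1.

*Type (ii).* Here $\rho=r\alpha_s$ and $m_{rs}=4$. The set $N(Y)$ contains $r\alpha_s$ but not $\alpha_s$. It does not contain $s\alpha_r$ either, because $(s\alpha_r,\alpha_t)=-\sqrt2\,\kappa_{st}\le-2$. Hence $Y=rs\cdot y'$ with $y'\in{}^{\{r,s\}}W$. In the same way, $X=x'\cdot sr$ with $x'\in W^{\{r,s\}}$. Thus
$$T_XT_sT_Y=T_{x'}\,(\xi T_{srsr}+T_{rsr})\,T_{y'}.$$

Suppose that $x'$ has a right descent $q$ commuting with both $r$ and $s$. Then $q\in\mathcal R(X)$, so $q\notin Z$. Hence $q$ is adjacent to $t$, and $m_{qt}\ge4$ by (4.1). The roots $\alpha_t,\rho,\alpha_q$ of $N(X^{-1})$ then contradict Lemma 4.1(2).

So (1) and the induction hypothesis apply to the pair $\{r,s\}$, and the degree is at most 1. This proves (2).

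For (3), apply Lemma 4.2 to the product $x\,(ug)\,x^{-1}$, with $ug$ in the middle. Since $g$ fixes $\alpha_s$ and $\alpha_t$, we obtain a root $\rho$ such that both $\rho$ and $g^{-1}\rho$ are $tst$-small and lie in $N(tx^{-1})$. By Lemma 4.6, $g\rho=\rho$, and hence $g\alpha_r=\alpha_r$. For a reduced word $g=q_1\cdots q_n$ we have
$$g\alpha_r=\alpha_r+\sum_i\kappa_{q_ir}\,q_1\cdots q_{i-1}\alpha_{q_i},$$
and the roots in the sum are positive. So every $q_i$ commutes with $r$.

In type (i), $tx^{-1}$ has the prefix $w_{\{r,t\}}$. Then $ty=g\cdot tx^{-1}$ has the factor $gw_{\{r,t\}}$, whose $\mathbf a$-value is $\mathbf a(g)+m_{rt}$.

In type (ii), $tx^{-1}$ has the prefix $rs$, and its left descent $t$ commutes with $r$. Hence it has the prefix $r\cdot w_{\{s,t\}}$. Then $ty$ has the factor $gw_{\{s,t\}}$, whose $\mathbf a$-value is $\mathbf a(g)+m$.

In both cases $\mathbf a(ty)\ge\mathbf a(g)+4$. ∎

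## 5 Computation of the $\mathbf a$-function

All our main results follow from the next statement.

**Proposition 5.1.** *Let $w$ be left-minimal, and write $w=w_I\cdot y$ with $I=\mathcal L(w)$. Then $\mathbf a(w)=l(w_I)$, the product $d=y^{-1}w_Iy$ is reduced, and $t_{w^{-1}}t_w=t_d$.*

*Proof.* We use induction on $|S|$. Put $k=\mathbf a(w)$. The product $t_{w^{-1}}t_w$ is nonzero. Let $t_z$ be any basis element occurring in it, with coefficient $\gamma>0$. Then $\mathbf a(z)=k$, and we write $[h]$ for $[h]_z$. We must show that $k=l(w_I)$, that $d$ is a reduced product, that $z=d$, and that $\gamma=1$.

**Case A: the elements of $I$ commute pairwise.** The case $I=\emptyset$ is trivial, so let $n=|I|\ge1$. Note that $k\ge n$.

Let $r\in\mathcal L(y)$, so that $r\notin I$. Suppose that $r$ is adjacent to at most one element of $I$. Choose $s\in I$ such that $r$ commutes with $I\setminus\{s\}$. Then $r\in\mathcal L(sw)\setminus\mathcal L(w)$. By Proposition 2.1(6), $\mathbf a(sw)\ge\mathbf a(w)$, contrary to left-minimality. Hence Proposition 4.4 applies, and $T_y^\flat T_{w_I}T_y=T_d$.

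For $I'\subseteq I$, put $b_{I'}=c_{w_{I'}}T_y\equiv c_{w_{I'}y}$. Since $T_{w_I}=\prod_{s\in I}(c_s-v^{-1})$,
$$T_d=\sum_{I'\subseteq I}(-v)^{|I'|-n}\,T_y^\flat c_{w_{I'}}T_y=\sum_{I'\subseteq I}(-v)^{|I'|-n}(v+v^{-1})^{-|I'|}\,b_{I'}^\flat b_{I'}.$$
By Lemma 3.1(1), the term $I'=I$ contributes to $[T_d]$ with leading term $\gamma v^{k-n}$. For $I'\ne I$, the element $w_{I'}y$ is a proper suffix of $w$. By Lemma 3.1(2), this term contributes in degree at most $k-n-2$.

So $[T_d]$ has leading term $\gamma v^{k-n}$. But $T_d\equiv c_d$ and $k\ge n$. Hence $k=n$, $z=d$ and $\gamma=1$.

**Case B: $I$ contains adjacent generators $s,t$.** Use the notation $m,Z,K$ of Section 4.4, and put $w_0=w_{\{s,t\}}$. Condition (∗) excludes the types $A_3$, $B_3$ and $H_3$. Hence $I=\{s,t\}\cup I'$ with $I'\subseteq Z$. Write
$$w=w_0\cdot w'\cdot y_2,\qquad w'\in W_Z,\quad y_2\in{}^KW.$$
Then $\mathcal L(w')=I'$.

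*Step 1: the induction hypothesis.* The element $w'$ is left-minimal. Indeed, suppose that $q\in I'$ and $\mathbf a(qw')=\mathbf a(w')$. Then $w_0qw'\sim_Lw_0w'$ in $W_K$. Proposition 2.1(5) gives $qw\sim_Lw$, which is false.

Write $w'=w_{I'}\cdot y_1$. By induction, $k':=\mathbf a(w')$ equals $l(w_{I'})$, the product $d'=y_1^{-1}w_{I'}y_1$ is reduced, and $t_{w'^{-1}}t_{w'}=t_{d'}$. We have $k\ge m+k'=l(w_I)$ and $d=y_2^{-1}w_0d'y_2$. The product $d$ is reduced by Proposition 4.7(1).

*Step 2: splitting the product.* For $h$ in the Hecke algebra of $W_K$, put
$$\langle h\rangle=[T_{y_2}^\flat\,h\,T_{y_2}].$$
Let $P=c_{w'^{-1}}c_{w'}=\sum_{g\in W_Z}h_gc_g$. Since $c_{w_0}c_{w'}T_{y_2}\equiv c_w$, Lemma 3.1(1) and (2.1) show that $\langle c_{w_0}P\rangle$ has leading term $\gamma v^{k-m}$.

Write $P=P_1+P_2$, where $P_1$ collects the terms with $\mathbf a(g)\le k-m$. For $g$ occurring in $P_2$ we have $\mathbf a(w_0g)>k$, so $\langle c_{w_0}P_2\rangle=0$. Therefore
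$$\langle c_{w_0}P_1\rangle\ \text{ has leading term }\ \gamma v^{k-m}.\tag{5.1}$$

Every $g$ occurring in $P$ has $\mathbf a(g)\ge k'$. By Lemma 3.1(2),
$$\deg h_g\le\mathbf a(g)-2\qquad\text{if }\mathbf a(g)>k'.\tag{5.2}$$
If $\mathbf a(g)=k'$, then $h_g$ has degree at most $k'$, and its coefficient of $v^{k'}$ is $\delta_{g,d'}$. Hence
$$P_1=v^{k'}T_{d'}+\sum_{g\in W_Z}\varepsilon_gT_g,\qquad\deg\varepsilon_g<k-m.\tag{5.3}$$

We now substitute $c_{w_0}=\sum_uv^{l(u)-m}T_u$ into (5.1).

*Step 3: the short terms.* Let $u\in\{1,s,t,st,ts\}$. We claim that
$$\deg\langle c_uP_1\rangle<k-l(u).\tag{5.4}$$
It suffices to show that $\langle c_uP\rangle$ and $\langle c_uP_2\rangle$ have degree at most $k-2$ if $u=1$, and at most $k-3$ if $u\neq1$.

Put $b_u=c_uc_{w'}T_{y_2}\equiv c_{uw'y_2}$. Since $u\ne w_0$, the element $uw'y_2$ is a proper suffix of $w$. We have $\langle P\rangle=[b_1^\flat b_1]$. If $u\ne1$ has first letter $p$, then $(v+v^{-1})\langle c_uP\rangle=[b_p^\flat b_u]$. Lemma 3.1(2) now gives the bounds for $P$.

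If $g$ occurs in $P_2$, then $\mathbf a(g)>k'$. By (5.2) and Lemma 3.2,
$$\deg\big(h_g\langle c_{ug}\rangle\big)\le(\mathbf a(g)-2)+(k-\mathbf a(u)-\mathbf a(g))=k-2-\mathbf a(u).$$
As $\mathbf a(u)\ge1$ for $u\neq1$, this gives the bounds for $P_2$ and proves (5.4).

Since $T_s=c_s-v^{-1}$ and $c_{st}=c_sc_t$, the sum $\sum_{l(u)\le2}v^{l(u)-m}T_u$ is an integer combination of the elements $v^{l(u)-m}c_u$ with $l(u)\le2$. By (5.4), its contribution to (5.1) has degree less than $k-m$.

*Step 4: the long terms.* Let $l(u)\ge3$ and $g\in W_Z$. Apply Proposition 4.7 to $y_2^{-1}$, $u$ and $gy_2$. It gives $\deg\langle T_{ug}\rangle\le m-l(u)$. So the terms $\varepsilon_gT_g$ of (5.3) also contribute to (5.1) in degree less than $k-m$. It follows that
$$v^{k'}\sum_{l(u)\ge3}v^{l(u)-m}\langle T_{ud'}\rangle\ \text{ has leading term }\ \gamma v^{k-m}.\tag{5.5}$$
The expression in (5.5) has degree at most $k'$, and $k'\le k-m$. Hence $k=m+k'=l(w_I)$.

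*Step 5: the leading coefficient.* By Proposition 4.7, a summand $v^{l(u)-m}\langle T_{ud'}\rangle$ with $u\ne w_0$ has negative degree, unless $m=4$, $l(u)=3$ and the product $y_2^{-1}ud'y_2$ is not reduced.

Suppose that this happens, say for $u=tst$. Proposition 4.7(3) gives $\mathbf a(td'y_2)\ge k'+4=k$. But $td'\sim_Ltw'$ in $W_K$, so $td'y_2\sim_Ltw'y_2$ by Proposition 2.1(5). The last element is a proper suffix of $w$, so its $\mathbf a$-value is less than $k$. This is a contradiction.

Thus (5.5) says that $\gamma$ is the constant term of $\langle T_{w_0d'}\rangle=[T_d]$. Hence $z=d$ and $\gamma=1$. ∎

*Proof of Theorem 1.1.* If $w_I$ is a factor of $w$, then $\mathbf a(w)\ge l(w_I)$. If equality holds, then $w\sim_{LR}w_I$ by Proposition 2.1(1), applied once on each side.

Let $w'$ be a left-minimal suffix of $w$ with $\mathbf a(w')=\mathbf a(w)$, and put $I=\mathcal L(w')$. Then $w_I$ is a factor of $w$, and $l(w_I)=\mathbf a(w)$ by Proposition 5.1. ∎

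*Proof of Theorem 1.2.* By Proposition 2.1(3), the product $t_{w^{-1}}t_w$ contains the basis element of the distinguished involution in the left cell of $w$. By Proposition 5.1, this involution is $d=y^{-1}\cdot w_I\cdot y$. Every left cell contains a left-minimal element, so (1) follows.

If $\mathbf a(sz)=\mathbf a(z)$, then $sz\sim_Lz$ by Proposition 2.1(1). Conversely, any $z$ is joined by such steps to a left-minimal suffix $w$. This $w$ is a suffix of the distinguished involution $d$ of its left cell, and $\mathbf a(w)=\mathbf a(d)$. So $w$ is joined to $d$ in the same way. This proves (2) for left cells.

By Proposition 2.1(1), the relation $\sim_{LR}$ is generated by $\sim_L$ and $\sim_R$. The statement for two-sided cells follows. ∎

**Example 5.2.** Let the Coxeter diagram be the path $1-2-3-4-5$, with all four edges of weight 4. The spherical subsets are the unions of pairwise non-adjacent vertices and edges. By Theorem 1.1, the values of $\mathbf a$ are exactly $0,1,2,3,4,5$ and $8$. The element $w=135\cdot24$ is left-minimal with $\mathbf a(w)=3$. The distinguished involution in its left cell is $24\cdot135\cdot24$.

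## 6 Factorization in $J$

By Proposition 2.1, we have $z\sim_Lw_I$ if and only if $\mathcal R(z)=I$ and $\mathbf a(z)=l(w_I)$. So $J_{I,I'}$ is spanned by the $t_z$ with $z$ a core element, $\mathcal L(z)=I$ and $\mathcal R(z)=I'$.

**Lemma 6.1.** *Let $w$, $I$ and $d$ be as in Proposition 5.1. Then $t_wt_{w^{-1}}=t_{w_I}$. Right multiplication by $t_w$ is a bijection from $\{t_g:g\sim_Lw_I\}$ to $\{t_g:g\sim_Ld\}$.*

*Proof.* Since $\mathbf a(w)=l(w_I)$, we have $w^{-1}\sim_Lw_I$. Write $E=t_wt_{w^{-1}}=\sum_gn_gt_g$. Every $g$ that occurs satisfies $g\sim_Lw_I$. Also $n_{w_I}=1$ and $n_g=n_{g^{-1}}$.

By Proposition 5.1, $E^2=t_wt_dt_{w^{-1}}=E$. By Proposition 2.1(3), the coefficient of $t_{w_I}$ in $E^2$ is $\sum_gn_g^2$. Hence $\sum_gn_g^2=1$, and $E=t_{w_I}$.

Right multiplication by $t_w$ and by $t_{w^{-1}}$ are therefore mutually inverse maps between $Jt_{w_I}$ and $Jt_d$. Both have nonnegative integer matrices, so both send basis elements to basis elements. ∎

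**Lemma 6.2.** *Let $z=z'\cdot w$, where $w=w_I\cdot y$ is left-minimal, $I=\mathcal L(w)$ and $\mathbf a(w)=\mathbf a(z)$. Put $z_1=z'\cdot w_I$. Then $z_1\sim_Lw_I$ and $t_z=t_{z_1}t_w$.*

*Proof.* We have $l(w_I)\le\mathbf a(z_1)\le\mathbf a(z)=l(w_I)$, so $z_1\sim_Lw_I$.

Put $h=T_{z'}c_{w_I}\equiv c_{z_1}$ and $h'=c_{w_I}T_y\equiv c_w$. Then $hh'=f_I\,T_{z'}c_{w_I}T_y$. The element $T_{z'}c_{w_I}T_y$ is $T_z$ plus a combination of $T_g$ with $l(g)<l(z)$. Hence $[hh']_z=f_I$, which has degree $\mathbf a(z)$.

By Lemma 3.1(1), $t_z$ occurs in $t_{z_1}t_w$. This product is a single basis element by Lemma 6.1. ∎

*Proof of Theorem 1.3.* Lemma 6.2 gives $z=z_1\cdot y$, with $w_{I'}y$ left-minimal, $z_1\sim_Lw_{I'}$ and $t_z=t_{z_1}t_{w_{I'}y}$.

Apply the lemma to $z_1^{-1}$ and take inverses. We obtain $z_1=x\cdot z_0$, with $w_Ix^{-1}$ left-minimal, $z_0^{-1}\sim_Lw_I$ and $t_{z_1}=t_{xw_I}t_{z_0}$. The suffix $z_0$ of $z_1$ has the same $\mathbf a$-value as $z_1$, so $z_0\sim_Lz_1\sim_Lw_{I'}$. Thus $z_0$ is a core element with descent sets $I$ and $I'$. ∎

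*Proof of Theorem 1.4.* For each $d\in\mathcal D$, choose a left-minimal element $w_d\sim_Ld$, and put $I(d)=\mathcal L(w_d)$. We have $J=\bigoplus_{d,d'}t_dJt_{d'}$. Define
$$t_dJt_{d'}\longrightarrow J_{I(d),I(d')},\qquad\tau\longmapsto t_{w_d}\,\tau\,t_{w_{d'}^{-1}}.$$
By Lemma 6.1 and its mirror image, each of these maps is a bijection on basis elements. Since $t_{w_{d'}^{-1}}t_{w_{d'}}=t_{d'}$, together they form a ring isomorphism onto the matrix ring. They also commute with the anti-involution of $J$. Taking $d=d'$ gives (1).

Let $e=\sum_It_{w_I}$, the sum being over the finitely many spherical sets. This is an idempotent, and $eJe$ is spanned by the $t_z$ with $z$ a core element. Since $t_d=t_{w_d^{-1}}\,e\,t_{w_d}$ for all $d$, we have $JeJ=J$. This proves (2). ∎

**Example 6.3.** In the group of Example 5.2, the element $z=2\cdot13\cdot2\cdot13\cdot2$ has $\mathbf a$-value 2. Theorem 1.3 gives $t_z=t_{213}\,t_{13213}\,t_{132}$, and the middle factor lies in $J_{\{1,3\},\{1,3\}}$.
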